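\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}

\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ROT}{\mathbf{rot}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pk}{\mathbb{P}}
\newcommand{\Pkt}{\widetilde{\mathbb{P}}}
\newcommand{\Pit}{\widetilde{\Pi}}
\newcommand{\qq}{\bm{q}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\zz}{\bm{z}}
\newcommand{\nn}{\bm{n}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ta}{\bm{\tau}}
\newcommand{\si}{\bm{\sigma}}
\newcommand{\de}{\bm{\delta}}
\newcommand{\VV}{\bm{V}}
\newcommand{\Std}{\Omega_h^{\rm s}}
\newcommand{\Tmp}{\Omega_h^{\rm t}}
\newcommand{\St}{\mathcal{S}^E}
\newcommand{\EdE}{\mathcal{E}_h^E}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\err}{\mathrm{err}_h}
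\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The Mixed Virtual Element Method\\ on curved elements of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed Virtual Element Method of degree $k$ with curved edges is known to
converge with order $k+1$ if the elements are uniformly star-shaped and have no
small edges. We remove both hypotheses, for every $k\ge0$ and in every dimension.
On badly shaped elements we regularize the local polynomial projection and raise
the degree of the edge fluxes by one. The resulting element-local scheme has order
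$k+1$ under a counting condition on the mesh, whatever the shape of the elements.
For smooth solutions on arbitrarily cut background meshes, the higher edge degree
is not needed. For the unmodified two-dimensional method we prove order $k+1$ with
arbitrarily small edges, without star-shapedness, and on a class of cut Cartesian
grids. Two counterexamples show that the unmodified method can lose half an order
on cut grids and that, for $k=0$, no choice of the forms on the bad elements can
replace the additional edge unknown in general.
\end{abstract}

\section{Introduction}

This paper studies the Mixed Virtual Element Method (MVEM) for the Darcy problem on
meshes whose elements are curved and may be arbitrarily thin, not star-shaped, or
disconnected. Such elements appear as soon as a background grid is cut along a
boundary or an interface.

Mixed virtual elements were introduced in \cite{BFM,BBMR}. Using the mapped edge
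polynomials of \cite{BRV}, Dassi, Fumagalli, Losapio, Scial\`o, Scotti and Vacca
\cite{source} extended them to curved polygons. They obtained convergence of order
$k+1$ \cite[Proposition~4.5]{source} when each element is star-shaped with respect
to a ball of comparable size and each edge is comparable to its element. Their
interface experiments use cut grids that violate both conditions, and still show
the optimal rate.

Later analyses, which cover curved faces \cite{bend,BDRT}, face elements of general
order \cite{BMM}, and nonconforming and Hybrid High-Order methods on curved meshes
\cite{BLMR,Yemm}, keep a uniform shape assumption. Small edges and faces are well
understood for primal methods \cite{BLR,BS,DY}. For the thin elements produced by
cutting, the virtual element results known to us are of lowest order: see
\cite{CC,CCG,Guo}, the recent analysis of trimmed meshes in \cite{BCNVV}, and the
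mixed extended method with ghost penalties of \cite{ZCW}. Unfitted methods of
higher order use cell merging, ghost penalties, polynomial extension from
neighbouring cells, or an extension of the mass balance outside the domain
\cite{Badia,BEM,LBV}. The discontinuous Galerkin theory of \cite{CDG} admits very
general elements, with penalties and error bounds that depend on their geometry.

Our main result, Theorem~\ref{th:main}, is an error estimate in which the mesh
enters through one explicit weight per element. It has three consequences, each
valid for all $k\ge0$.
\begin{enumerate}
\item \emph{Arbitrary shapes, any dimension} (Corollary~\ref{co:all}). On the bad
elements we use a new local form, which we call \emph{tempered}, and edge fluxes of
degree $k+1$. The error is then $O(h^{k+1})$ for a piecewise $H^{k+1}$ velocity. It
is enough that each element has a bounded number of edges, and that boundedly many
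elements of diameter about $r$ meet any ball of radius $r$. The scheme is assembled
element by element and conserves mass on every element.
\item \emph{The original spaces} (Corollary~\ref{co:cut}). With the tempered form
and the unknowns of \cite{source}, the error is $O(h^{k+1})$ for smooth solutions
on arbitrarily cut background meshes.
\item \emph{The original method} (Corollary~\ref{co:orig}). The scheme of
\cite{source}, without any change, has order $k+1$ if the elements have a bounded
number of edges and $|E|\gtrsim h_E^2$. It also has order $k+1$ on the cut grids of
the experiments in \cite{source}.
\end{enumerate}
Neither modification can simply be dropped. The original method can lose half an
order on a cut grid for every $k\ge1$ (Proposition~\ref{pr:loss}). For $k=0$ the
first statement is false in the original spaces, whichever symmetric positive
definite forms are used on the bad elements (Proposition~\ref{pr:nogo}).

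Several ideas come from elsewhere. Softening degenerate elements to prevent locking
is the principle of the tempered finite element method \cite{TFEM}, from which we
take the name. A small stiffness outside the physical cell is used in the finite
cell method \cite{PDR}. Stabilizing by the distance to polynomials goes back to
mimetic schemes \cite{BLS}. We work with the unknowns alone as in \cite{DE}, and we
approximate on covering sets as in \cite{CGH}. The bands of flat triangles in
Proposition~\ref{pr:nogo} are those of Ku\v{c}era \cite{Kucera}.

Section~\ref{sec:not} fixes the notation and the model, and Section~\ref{sec:vem}
defines the scheme. Section~\ref{sec:theory} proves the interpolation, inf-sup and
consistency bounds and derives the error estimates. Section~\ref{sec:counter}
contains the counterexamples, and Section~\ref{sec:concl} lists what remains open.

\section{Notations and Preliminaries}\label{sec:not}

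We fix $d\ge2$ and $k\ge0$. We write $\|\cdot\|_{s,\omega}$ and $(\cdot,\cdot)_{s,\omega}$
for the norm and inner product of $H^s(\omega)$, and $\|\cdot\|_\omega$ and
$(\cdot,\cdot)_\omega$ for those of $L^2(\omega)$. The subscript $\Omega$ may be
omitted. The space of polynomials of degree at most $n$ is $\Pk_n$. In the plane,
$\ROT\psi\defeq(\partial_y\psi,-\partial_x\psi)$ and
$\rot\vv\defeq\partial_xv_2-\partial_yv_1$.

\subsection{Mathematical model}

Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain. Its boundary
consists of an essential part $\partial_e\Omega$ and a natural part
$\partial_n\Omega$ with non-empty relative interior. Let $A=\mu\kappa^{-1}$ be the
viscosity times the inverse permeability. We assume that $A$ is symmetric, bounded
and uniformly positive definite.

\begin{problem}[Model problem]\label{pb:model}
Given $f$ and $\overline p$, find $\qq\in H(\diver,\Omega)$ and $p\in H^1(\Omega)$
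such that
\[
A\qq+\nabla p=\bm 0,\quad \diver\qq+f=0\quad\text{in }\Omega,\qquad
p=\overline p\ \text{ on }\partial_n\Omega,\qquad
\qq\cdot\nn=0\ \text{ on }\partial_e\Omega .
\]
\end{problem}
We set $\VV\defeq\{\vv\in H(\diver,\Omega):\vv\cdot\nn=0\text{ on }\partial_e\Omega\}$.

\subsection{Assumptions on the curved domains}

The domain is divided into finitely many fixed Lipschitz subdomains, and
``piecewise'' refers to this division.

\begin{assumption}[Geometry]\label{as:geo}
The boundaries of the subdomains are covered by finitely many patches
$\Gamma_i=\gamma_i(I_i)$, where $I_i\subset\R^{d-1}$ is a compact convex body and
$\gamma_i$ is an injective immersion of class $C^{k+2}$.
\end{assumption}

\begin{assumption}[Solution]\label{as:sol}
The functions $\qq$ and $f$ are piecewise $H^{k+1}$, and $p$ is piecewise $H^{k+2}$.
\end{assumption}

Each $\gamma_i$ is bi-Lipschitz. The condition on $p$ follows from that on $\qq$ if
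$A$ is piecewise $W^{k+1}_\infty$. We extend $\qq$, $p$, $f$ from each subdomain to
$\R^d$ by Stein's operator, and let $\NN$ be the sum of their piecewise norms in
Assumption~\ref{as:sol}.

\section{Mixed Virtual Elements of arbitrary shape}\label{sec:vem}

\subsection{Mesh assumptions}

A mesh $\Omega_h$ is a finite family of disjoint non-empty open sets $E$ of finite
perimeter, each contained in one subdomain, that cover $\Omega$ up to a null set.
Here $\partial E$ is the reduced boundary and $\nn$ its outward normal, so that the
divergence theorem holds. Up to a null set, $\partial E$ is the disjoint union of a
finite set $\EdE$ of \emph{edges} (faces, if $d\ge3$). An edge $e$ is a subset of
positive measure $|e|$ of a hyperplane or of a patch $\Gamma_i$, and on $e$ the
vector $\nn$ agrees with a continuous unit normal of that surface. An edge is
either shared by two elements, or belongs to one element and lies in
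$\partial_e\Omega$ or in $\partial_n\Omega$.

Let $h_E$ be the diameter of $E$ and $h\defeq\max_Eh_E$. Let $B_E$ be the ball of
radius $2h_E$ about the centroid of $E$. On $B_E$, a piecewise Sobolev function
always stands for its extension from the subdomain containing $E$. We put
\[
M_E\defeq\max\Big\{1,\ \sup_{\xx\in\R^d,\,r>0}r^{1-d}\,|\partial E\cap B(\xx,r)|\Big\}.
\]
By Assumption~\ref{as:geo}, $M_E$ is at most a constant times the number of edges
of $E$.

The mesh is split into a set $\Std$ of \emph{standard} elements and a set $\Tmp$ of
\emph{tempered} elements. Either set may be empty. Nothing is required of the
tempered elements, so the next assumption can be met on every mesh by choosing
$\Tmp$ large enough. We fix $\rho\in(0,1)$ and $N\ge1$, and call $e\in\EdE$
\emph{small} for $E$ if $h_E|e|<\rho|E|$.

\begin{assumption}[Standard elements]\label{as:std}
Each $E\in\Std$ has at most $N$ edges and satisfies $|E|\ge\rho\,|\conv E|$. If
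$d\ge3$, it has no small edge.
\end{assumption}

Standard elements may thus be arbitrarily thin and, for $d=2$, may have arbitrarily
small edges. The constants hidden in $\lesssim$ and $\simeq$ depend only on $d$,
$k$, $\rho$, $N$, the bounds on $A$, the fixed geometry, and the constants in the
definition of the local forms below.

\subsection{Polynomial and mapped polynomial spaces}

For an edge $e\subset\Gamma_i$ let
$\Pkt_n(e)\defeq\{(P\circ\gamma_i^{-1})|_e:P\in\Pk_n(\R^{d-1})\}$. For an edge
carried by a hyperplane we use an affine isometry in place of $\gamma_i$. We fix a
parameter $j\in\{0,1\}$ and set
\[
k_e\defeq k+j\ \text{ if $e$ is an edge of a tempered element},\qquad
k_e\defeq k\ \text{ otherwise}.
\]
We denote by $\Pit$ the $L^2(e)$-projection onto $\Pkt_{k_e}(e)$, applied edge by
edge, and by $\Pi$ the $L^2(E)$-projection onto $\Pk_k$ or $[\Pk_k]^d$, applied
element by element.

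\subsection{Vector and scalar spaces}

The scheme uses a virtual field only through its projection, its normal trace and
its divergence. We take these as the definition, since they make sense on every
element. Thus $\VV_k(E)$ is the space of triples
\[
\vv=(\Pi\vv,\ v_\partial,\ \diver\vv)\in[\Pk_k]^d\times\prod_{e\in\EdE}\Pkt_{k_e}(e)\times\Pk_k
\]
that satisfy Green's formula
\begin{equation}\label{eq:green}
(\Pi\vv,\nabla\phi)_E+(\diver\vv,\phi)_E=(v_\partial,\phi)_{\partial E}
\qquad\forall\phi\in\Pk_{k+1}.
\end{equation}
In the global space $\VV_k(\Omega_h)$, the two values of $v_\partial$ on an
internal edge are opposite, and $v_\partial=0$ on $\partial_e\Omega$. The pressure
space $Q_k(\Omega_h)$ consists of the functions that are in $\Pk_k$ on each element.

\begin{remark}\label{rm:iso}
Let $d=2$, $j=0$, and let $E$ be a curved polygon with $\ell$ edges. The map
$\vv\mapsto(\Pi\vv,\vv\cdot\nn,\diver\vv)$ sends the virtual space of \cite{source}
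into $\VV_k(E)$. It is injective, because the triple determines the degrees of
freedom $\bm{D_1},\bm{D_2},\bm{D_3}$ of \cite{source}. Both spaces have dimension
$\ell(k+1)+\dim\Pk_k-1+\dim\Pk_{k-1}$, so we may identify them. The choice $j=1$
adds one moment on each edge of a tempered element.
\end{remark}

\subsection{Polynomial projectors and discrete forms}

On each element we define a reconstruction $R\colon\VV_k(E)\to[\Pk_k]^d$ and a
symmetric positive semidefinite form $\St$. With constants $\nu(E)\simeq1$ we set
\[
a_h(\uu,\vv)\defeq\sum_{E\in\Omega_h}\big[(AR\uu,R\vv)_E+\nu(E)\St(\uu,\vv)\big],
\qquad
\tn{\vv}_E^2\defeq\|R\vv\|_E^2+\St(\vv,\vv).
\]
Then $a_h(\vv,\vv)\simeq\tn{\vv}^2\defeq\sum_E\tn{\vv}_E^2$.

\paragraph{Standard elements}
We take $R\vv\defeq\Pi\vv$ and any $\St$ such that
\begin{equation}\label{eq:Sstd}
\begin{aligned}
\St(\vv,\vv)&\gtrsim\sum_{e\in\EdE}\frac{|E|}{|e|}\|\Pit(v_\partial-\Pi\vv\cdot\nn)\|_e^2,\\
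\St(\vv,\vv)&\lesssim\sum_{e\in\EdE}\frac{|E|}{|e|}\|v_\partial-\Pi\vv\cdot\nn\|_e^2
+h_E^2\|\diver\vv-\diver\Pi\vv\|_E^2 .
\end{aligned}
\end{equation}
The stabilization of \cite{source} is $|E|$ times the sum of the squared degrees of
freedom of $\vv-\Pi\vv$, and it satisfies \eqref{eq:Sstd}. Indeed, the edge moments
$\bm{D_1}$ contribute a term equivalent to the first sum, because $|\gamma_i'|\simeq1$.
The divergence moments $\bm{D_2}$ are bounded by the last term by the
Cauchy--Schwarz inequality. The moments $\bm{D_3}$ of $\vv-\Pi\vv$ vanish.

\paragraph{Tempered elements}
For $\si,\ta\in[\Pk_k]^d$ let
\[
t_E(\si,\ta)\defeq h_E^{2k+1+j}\,(\si,\ta)_{k,B_E},\qquad |\ta|_t^2\defeq t_E(\ta,\ta).
\]
The derivatives in the $H^k(B_E)$ product are \emph{not} scaled by $h_E$. We define
$R\vv$ by
\begin{equation}\label{eq:R}
(R\vv,\ta)_E+t_E(R\vv,\ta)=(\Pi\vv,\ta)_E\qquad\forall\ta\in[\Pk_k]^d.
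\end{equation}
The map $\Pi\vv\mapsto R\vv$ is a bijection of $[\Pk_k]^d$. The stabilization is
the symmetric form associated with the quadratic form
\begin{equation}\label{eq:Stmp}
\St(\vv,\vv)\defeq|R\vv|_t^2+\min_{\ta\in[\Pk_k]^d}\Big\{\|R\vv-\ta\|_E^2
+h_E\|v_\partial-\ta\cdot\nn\|_{\partial E}^2+h_E^2\|\diver\vv-\diver\ta\|_E^2\Big\}.
\end{equation}
Both $R$ and $\St$ are computed from the unknowns of $E$ by solving linear systems
of size $\dim[\Pk_k]^d$. No information from other elements is used.

\subsection{The discrete problem}

\begin{problem}[VEM problem]\label{pb:vem}
Find $(\qq_h,p_h)\in\VV_k(\Omega_h)\times Q_k(\Omega_h)$ such that
\[
\left\{
\begin{aligned}
&a_h(\qq_h,\vv)-(\diver\vv,p_h)=-(\overline p,v_\partial)_{\partial_n\Omega}
&&\forall\vv\in\VV_k(\Omega_h),\\
&-(\diver\qq_h,u)=(f,u)&&\forall u\in Q_k(\Omega_h).
\end{aligned}
\right.
\]
\end{problem}
For $d=2$ and $\Tmp=\emptyset$, this includes the method of \cite{source}.

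\section{Theoretical analysis}\label{sec:theory}

The mesh enters the estimates through the weights $\Lambda_E\gtrsim1$ and the
effective mesh size $H$, defined by
\begin{equation}\label{eq:Lambda}
\Lambda_E\defeq\begin{cases}h_E^d/|E|,&E\in\Std,\\[2pt] M_E^2\,h_E^{j-1},&E\in\Tmp,\end{cases}
\qquad\qquad
H^2\defeq\sup_{\xx\in\R^d}\ \sum_{E:\ \xx\in B_E}\Lambda_Eh_E^2 .
\end{equation}
The proof of the main theorem does not compare $\tn{\cdot}$ with the $L^2$ norm of
a virtual field. That comparison is where \cite{source} uses both mesh assumptions.

\subsection{Polynomial estimates}

For an integer $1\le s\le k+2$ and $u\in H^s(B_E)$, let $u_\pi$ be the
$L^2(B_E)$-projection of $u$ onto $\Pk_{s-1}$. The Bramble--Hilbert lemma on a ball
gives $|u-u_\pi|_{m,B_E}\lesssim h_E^{s-m}|u|_{s,B_E}$ for $0\le m\le s$. In
particular $\|u_\pi\|_{s-1,B_E}\lesssim\|u\|_{s,B_E}$.

\begin{lemma}\label{lm:approx}
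Let $E\in\Omega_h$ be arbitrary. For $u$ as above,
\begin{equation}\label{eq:BH}
\|u-u_\pi\|_E+h_E\|\nabla(u-u_\pi)\|_E+(h_E/M_E)^{1/2}\|u-u_\pi\|_{\partial E}
\lesssim h_E^s|u|_{s,B_E}.
\end{equation}
For $e\in\EdE$, $\ta\in[\Pk_k]^d$ and $\phi\in\Pk_{k+1}$,
\begin{equation}\label{eq:edgepol}
\begin{aligned}
\|(I-\Pit)(\ta\cdot\nn)\|_e&\lesssim|e|^{1/2}h_E^{k+1-d/2}\|\ta\|_{k,B_E},\\
\|(I-\Pit)\phi\|_e&\lesssim|e|^{1/2}h_E^{k_e+1-d/2}\|\nabla\phi\|_{k,B_E}.
\end{aligned}
\end{equation}
For $1\le s\le k+1$ and $\ww\in[H^s(B_E)]^d$,
\begin{equation}\label{eq:edgew}
\|\Pit(\ww\cdot\nn)-\ww_\pi\cdot\nn\|_{\partial E}+\|(I-\Pit)(\ww\cdot\nn)\|_{\partial E}
\lesssim M_E^{1/2}h_E^{s-1/2}\|\ww\|_{s,B_E}.
\end{equation}
\end{lemma}

\begin{proof}
We use the Meyers--Ziemer inequality \cite{MZ}: if a Borel measure $\lambda$
satisfies $\lambda(B(\xx,r))\le Mr^{d-1}$ for all balls, then
$\int|z|\,{\rm d}\lambda\le C(d)M\int|\nabla z|\,{\rm d}\xx$ for all $z\in C^1_c(\R^d)$.
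Apply it to the surface measure on $\partial E$ and to $\zeta^2z^2$, where $\zeta$
is a cut-off function supported in $B_E$, equal to $1$ on $\overline E$, with
$|\nabla\zeta|\lesssim h_E^{-1}$. By density,
\[
\|z\|_{\partial E}^2\lesssim M_E\big(h_E^{-1}\|z\|_{B_E}^2+h_E\|\nabla z\|_{B_E}^2\big)
\qquad\forall z\in H^1(B_E).
\]
This gives \eqref{eq:BH}. It also extends the divergence theorem on $E$ to fields
in $[H^1(B_E)]^d$.

Let $\gamma$ parametrize $e$. The convex hull $J$ of $\gamma^{-1}(e)$ has diameter
$\lesssim h_E$, so $\gamma(J)$ lies in a fixed dilate of $B_E$. On that dilate, all
derivatives of $\ta$ are $\lesssim h_E^{-d/2}\|\ta\|_{k,B_E}$. Since the normal is
of class $C^{k+1}$, the derivatives of order $k+1$ of $(\ta\cdot\nn)\circ\gamma$
obey the same bound on $J$. Comparison with the Taylor polynomial of degree $k$
gives the first line of \eqref{eq:edgepol}. The second line follows in the same way
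from the Taylor polynomial of degree $k_e\le k+1$ of $\phi\circ\gamma$, whose
remainder involves only derivatives of $\phi$ of positive order.

Finally,
\begin{equation}\label{eq:split}
\Pit(\ww\cdot\nn)-\ww_\pi\cdot\nn=\Pit\big((\ww-\ww_\pi)\cdot\nn\big)-(I-\Pit)(\ww_\pi\cdot\nn).
\end{equation}
Since $|\partial E|\lesssim M_Eh_E^{d-1}$, the bounds \eqref{eq:BH} and
\eqref{eq:edgepol} control the first term of \eqref{eq:edgew}. The second term is
at most the first plus $\|\ww-\ww_\pi\|_{\partial E}$.
\end{proof}

In the next lemma and its applications, $\|\cdot\|_\infty$ is the maximum norm on
$\overline E$.

\begin{lemma}\label{lm:john}
Let $E\in\Std$.
\begin{itemize}
\item[(a)] $|E|\,\|\ta\|_\infty^2\lesssim\|\ta\|_E^2$ for all $\ta\in[\Pk_k]^d$.
\item[(b)] Let $L$ be a linear functional on $\Pk_{k+1}$ with $L(1)=0$ and
$|L(\phi)|\le\theta\|\phi\|_\infty$. There is $\de\in[\Pk_k]^d$ with
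$(\de,\nabla\phi)_E=L(\phi)$ for all $\phi\in\Pk_{k+1}$ and
$\|\de\|_\infty+h_E\|\diver\de\|_\infty\lesssim h_E\theta/|E|$.
\end{itemize}
\end{lemma}

\begin{proof}
By John's theorem there is an affine map $\xx=T\hat\xx+\bm b$ such that the
preimage $\hat E$ of $E$ satisfies
$B(0,1/d)\subset\overline{\conv}\,\hat E\subset\hat B\defeq\overline{B(0,1)}$.
Hence $\|T\|\lesssim h_E$. By Assumption~\ref{as:std}, $|\hat E|\gtrsim1$ and
$|\det T|\simeq|E|$. We claim that
\begin{equation}\label{eq:remez}
\|P\|_{C^1(\hat B)}\lesssim\|P\|_{\hat E}\qquad\forall P\in\Pk_k.
\end{equation}
Otherwise, by compactness, there would be a polynomial $P\ne0$ and sets
$\hat E_n\subset\hat B$ of measure bounded below with $\|P\|_{\hat E_n}\to0$. This
is impossible, because $|\hat B\cap\{|P|<\epsilon\}|\to0$ as $\epsilon\to0$. Part
(a) follows from \eqref{eq:remez}.

For (b), write $\hat\phi(\hat\xx)=\phi(\xx)$. Since $L(1)=0$, \eqref{eq:remez} gives
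$|L(\phi)|\lesssim\theta\|\nabla\hat\phi\|_{\hat E}$. By the Riesz theorem there is
$\hat\de\in\nabla\Pk_{k+1}$ with $(\hat\de,\nabla\hat\phi)_{\hat E}=L(\phi)$, and
$\|\hat\de\|_{C^1(\hat B)}\lesssim\theta$ by \eqref{eq:remez}. Take the Piola
transform $\de\defeq|\det T|^{-1}T\hat\de$, for which
$\diver\de=|\det T|^{-1}\diver\hat\de$.
\end{proof}

For $E\in\Std$ we have $|e|\lesssim h_E^{d-1}$. Together with \eqref{eq:Sstd} and
Lemma~\ref{lm:john}(a), this gives
\begin{equation}\label{eq:flux}
\frac{h_E}{\Lambda_E}\|v_\partial\|_{\partial E}^2\lesssim
\sum_{e\in\EdE}\frac{|E|}{|e|}\|v_\partial\|_e^2\lesssim
\St(\vv,\vv)+|E|\,\|\Pi\vv\|_\infty^2\lesssim\tn{\vv}_E^2 .
\end{equation}
It follows that $\tn{\cdot}$ is a norm. Indeed, $\tn{\vv}_E=0$ implies $\Pi\vv=\bm0$.
On a standard element, $v_\partial=0$ by \eqref{eq:flux}, and then $\diver\vv=0$ by
\eqref{eq:green}. On a tempered element, the minimizer in \eqref{eq:Stmp} must be
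$\ta=\bm0$, and the same conclusion follows.

\subsection{Interpolation and Inf-sup stability}

\begin{prop}\label{pr:interp}
Let $1\le s\le k+1$ and let $\ww\in\VV$ be piecewise $H^s$. There is
$\ww_I\in\VV_k(\Omega_h)$ with $(w_I)_\partial=\Pit(\ww\cdot\nn)$ and
$\diver\ww_I=\Pi\diver\ww$ such that, for every $E$,
\begin{equation}\label{eq:interp}
\begin{aligned}
\|\ww-R\ww_I\|_E^2+\St(\ww_I,\ww_I)\lesssim{}&
\Lambda_Eh_E^{2s}\|\ww\|_{s,B_E}^2+\|(I-\Pi)\diver\ww\|_E^2\\
&+|E|\,\|\ww-\ww_\pi\|_{L^\infty(B_E)}^2 .
\end{aligned}
\end{equation}
The last term is present only if $E$ is a standard element with a small edge.
\end{prop}

\begin{proof}
The prescribed edge values match across internal edges and vanish on
$\partial_e\Omega$. It remains to choose $\Pi\ww_I$ on each element so that
\eqref{eq:green} holds. Write $W\defeq\|\ww\|_{s,B_E}$ and
\[
g_\partial\defeq\Pit(\ww\cdot\nn)-\ww_\pi\cdot\nn,\qquad
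g\defeq\Pi\diver\ww-\diver\ww_\pi=\Pi\diver(\ww-\ww_\pi).
\]
By Lemma~\ref{lm:approx},
\begin{equation}\label{eq:g}
\|\ww-\ww_\pi\|_E^2+h_E\|g_\partial\|_{\partial E}^2+h_E^2\|g\|_E^2\lesssim M_Eh_E^{2s}W^2 .
\end{equation}

\emph{Standard elements.} Here $M_E\lesssim1$. Let
$L(\phi)\defeq(g_\partial,\phi)_{\partial E}-(g,\phi)_E$. Both projections preserve
integrals, so $L(1)=0$. By \eqref{eq:g},
$|L(\phi)|\lesssim h_E^{s-1+d/2}W\|\phi\|_\infty$. Take $\de$ from
Lemma~\ref{lm:john}(b) and set $\Pi\ww_I\defeq\ww_\pi+\de$. Integration by parts
for $\ww_\pi$ shows that \eqref{eq:green} holds. Moreover,
\[
|E|\big(\|\de\|_\infty^2+h_E^2\|\diver\de\|_\infty^2\big)\lesssim
h_E^{2s+d}W^2/|E|=\Lambda_Eh_E^{2s}W^2 .
\]
By \eqref{eq:Sstd} and \eqref{eq:g}, the left-hand side of \eqref{eq:interp} is
therefore
\[
\lesssim\Lambda_Eh_E^{2s}W^2+\sum_{e\in\EdE}\frac{|E|}{|e|}\|g_\partial\|_e^2 .
\]
If $e$ is not small, then $|E|/|e|\le h_E/\rho$ and \eqref{eq:g} applies. If $e$ is
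small, \eqref{eq:split} and \eqref{eq:edgepol} bound its term by a multiple of
$|E|\,\|\ww-\ww_\pi\|_{L^\infty(B_E)}^2+h_E^{2k+2}W^2$.

\emph{Tempered elements.} For $\phi\in\Pk_{k+1}$, integration by parts and
orthogonality give
\begin{equation}\label{eq:D}
(\Pit(\ww\cdot\nn),\phi)_{\partial E}-(\Pi\diver\ww,\phi)_E=(\ww,\nabla\phi)_E-D(\phi),
\end{equation}
where
\[
D(\phi)\defeq\big((I-\Pit)(\ww\cdot\nn),(I-\Pit)\phi\big)_{\partial E}
-\big((I-\Pi)\diver\ww,(I-\Pi)\phi\big)_E .
\]
On a thin element $D(\phi)$ need not be controlled by $\|\nabla\phi\|_E$, but it is
controlled by $|\nabla\phi|_t$. All edges of $E$ have $k_e=k+j$, so
Lemma~\ref{lm:approx} yields
\begin{equation}\label{eq:Dbound}
\begin{aligned}
|D(\phi)|&\lesssim\big(M_Eh_E^{s+k+j}W+h_E^{k+1}\|(I-\Pi)\diver\ww\|_E\big)\|\nabla\phi\|_{k,B_E}\\
&\lesssim\big(\Lambda_E^{1/2}h_E^sW+\|(I-\Pi)\diver\ww\|_E\big)|\nabla\phi|_t .
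\end{aligned}
\end{equation}
Since $D(1)=0$, there is a unique $\de\in\nabla\Pk_{k+1}$ such that, for all
$\phi\in\Pk_{k+1}$,
\begin{equation}\label{eq:delta}
(\de,\nabla\phi)_E+t_E(\de,\nabla\phi)=(\ww-\ww_\pi,\nabla\phi)_E-t_E(\ww_\pi,\nabla\phi)-D(\phi).
\end{equation}
Choose $\Pi\ww_I$ so that $R\ww_I=\ww_\pi+\de$. By \eqref{eq:R} and
\eqref{eq:delta}, $(\Pi\ww_I,\nabla\phi)_E=(\ww,\nabla\phi)_E-D(\phi)$. In view of
\eqref{eq:D}, this is \eqref{eq:green}.

Next, $|\ww_\pi|_t^2\lesssim h_E^{2k+1+j}W^2\lesssim\Lambda_Eh_E^{2s}W^2$. Testing
\eqref{eq:delta} with $\nabla\phi=\de$ and using \eqref{eq:g} and
\eqref{eq:Dbound}, we get
\[
\|\de\|_E^2+|\de|_t^2\lesssim\Lambda_Eh_E^{2s}W^2+\|(I-\Pi)\diver\ww\|_E^2 .
\]
The choice $\ta=\ww_\pi$ in \eqref{eq:Stmp} gives
\[
\St(\ww_I,\ww_I)\le|\ww_\pi+\de|_t^2+\|\de\|_E^2+h_E\|g_\partial\|_{\partial E}^2+h_E^2\|g\|_E^2,
\]
in which no trace of $\de$ appears. With \eqref{eq:g}, this proves \eqref{eq:interp}.
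\end{proof}

\begin{prop}\label{pr:infsup}
For every $u\in Q_k(\Omega_h)$ there is $\vv\in\VV_k(\Omega_h)$ with $\diver\vv=u$
and $\tn{\vv}\lesssim(1+H)\|u\|$.
\end{prop}

\begin{proof}
It is classical that each $g\in L^2(\Omega)$ of zero mean is the divergence of a
field in $[H^1_0(\Omega)]^d$ with norm $\lesssim\|g\|$. For $d=2$, Bourgain and
Brezis \cite{BB} proved that on a bounded Lipschitz domain this field can also be
taken continuous on $\overline\Omega$, with maximum norm $\lesssim\|g\|$.

Fix $\ww_0\in[C_c^\infty(\R^d)]^d$ that vanishes on $\partial_e\Omega$ and satisfies
$\int_\Omega\diver\ww_0=1$. Apply the above to $g=u-(\int_\Omega u)\diver\ww_0$,
extend by zero, and add $(\int_\Omega u)\ww_0$. We obtain $\ww\in[H^1(\R^d)]^d$ with
$\ww|_\Omega\in\VV$, $\diver\ww=u$ in $\Omega$ and $\|\ww\|_{1,\R^d}\lesssim\|u\|$.
If $d=2$, also $\|\ww\|_{L^\infty(\R^d)}\lesssim\|u\|$.

Let $\vv\defeq\ww_I$, with $s=1$ and with $\ww$ as its own extension. Then
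$\diver\vv=u$ and $(I-\Pi)\diver\ww=0$. The last term of \eqref{eq:interp} occurs
only for $d=2$, and its sum over the elements is $\lesssim|\Omega|\,\|u\|^2$. Hence
$\tn{\vv}^2\lesssim\|\ww\|^2+H^2\|\ww\|_{1,\R^d}^2+\|u\|^2$.
\end{proof}

\subsection{Consistency and convergence}

\begin{prop}\label{pr:cons}
For $\vv\in\VV_k(E)$ let
$C_E(\vv)\defeq(p,v_\partial)_{\partial E}-(p,\diver\vv)_E-(\nabla p,R\vv)_E$. Then
\[
|C_E(\vv)|\lesssim\Lambda_E^{1/2}h_E^{k+1}\|p\|_{k+2,B_E}\big(\tn{\vv}_E+h_E\|\diver\vv\|_E\big).
\]
\end{prop}

\begin{proof}
Write $p=p_\pi+\psi$ with $p_\pi\in\Pk_{k+1}$. By \eqref{eq:BH},
\begin{equation}\label{eq:psi}
h_E^{-1}\|\psi\|_E+\|\nabla\psi\|_E+h_E^{-1/2}\|\psi\|_{\partial E}\lesssim
M_E^{1/2}h_E^{k+1}\|p\|_{k+2,B_E}.
\end{equation}
If $E\in\Std$, then \eqref{eq:green} gives
$C_E(\vv)=(\psi,v_\partial)_{\partial E}-(\psi,\diver\vv)_E-(\nabla\psi,\Pi\vv)_E$.
We conclude by \eqref{eq:flux} and \eqref{eq:psi}.

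If $E\in\Tmp$, then by \eqref{eq:green} and \eqref{eq:R} the contribution of $p_\pi$
is $(\Pi\vv-R\vv,\nabla p_\pi)_E=t_E(R\vv,\nabla p_\pi)$. Let $\ta$ be the minimizer
in \eqref{eq:Stmp}. Subtracting the identity
$(\psi,\ta\cdot\nn)_{\partial E}-(\psi,\diver\ta)_E-(\nabla\psi,\ta)_E=0$, we find
\[
C_E(\vv)=t_E(R\vv,\nabla p_\pi)+(\psi,v_\partial-\ta\cdot\nn)_{\partial E}
-(\psi,\diver\vv-\diver\ta)_E-(\nabla\psi,R\vv-\ta)_E .
\]
The four factors that involve $\vv$ are the four terms of \eqref{eq:Stmp}. The
claim follows from \eqref{eq:psi} and
$|\nabla p_\pi|_t\lesssim h_E^{(j-1)/2}h_E^{k+1}\|p\|_{k+2,B_E}$.
\end{proof}

Let $\qq_I$ be the interpolant of $\qq$ with $s=k+1$, and set
\[
\eta^2\defeq\sum_{E\in\Omega_h}h_E^{2k+2}\Big[\Lambda_E\big(\|\qq\|_{k+1,B_E}^2+\|p\|_{k+2,B_E}^2\big)
+\|f\|_{k+1,B_E}^2\Big].
\]
One case needs slightly more regularity than Assumption~\ref{as:sol}.

\begin{assumption}[Lowest order with small edges]\label{as:low}
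If $k=0$ and some standard element has a small edge, then $\qq$ is piecewise
$W^1_\alpha$ for some $\alpha\in(2,\infty)$. In this case $\|\qq\|_{1,B_E}$ is
replaced in $\eta$ by $h_E^{1-2/\alpha}\|\qq\|_{W^1_\alpha(B_E)}$, the piecewise
$W^1_\alpha$ norm of $\qq$ is added to $\NN$, and constants may depend on $\alpha$.
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumptions~\ref{as:geo}--\ref{as:low}, Problem~\ref{pb:vem} has a unique
solution. It satisfies $\diver\qq_h=-\Pi f$ and
\[
\|\qq-R\qq_h\|+\tn{\qq_I-\qq_h}+\|\diver\qq-\diver\qq_h\|\lesssim\eta,
\qquad
\|p-p_h\|\lesssim(1+H)\,\eta .
\]
Moreover $\eta\lesssim Hh^k\NN$.
\end{theorem}

\begin{proof}
The form $a_h$ is positive definite, and the divergence is onto by
Proposition~\ref{pr:infsup}. Hence there is a unique solution. The second equation
gives $\diver\qq_h=-\Pi f=\diver\qq_I$. By \eqref{eq:BH},
$\|f-\Pi f\|+\|p-\Pi p\|\lesssim\eta$.

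Next,
\begin{equation}\label{eq:qI}
\|\qq-R\qq_I\|^2+\sum_E\St(\qq_I,\qq_I)\lesssim\eta^2 .
\end{equation}
This follows from Proposition~\ref{pr:interp}, once its last term is bounded. That
term occurs only for $d=2$. The scaled Sobolev embedding bounds
$\|\qq-\qq_\pi\|_{L^\infty(B_E)}$ by a multiple of $h_E^k|\qq|_{k+1,B_E}$ if $k\ge1$,
and of $h_E^{1-2/\alpha}\|\nabla\qq\|_{L^\alpha(B_E)}$ if $k=0$. Since
$|E|\le h_E^2$, we obtain \eqref{eq:qI}.

Let $\vv\in\VV_k(\Omega_h)$. As $p\in H^1(\Omega)$, we have
$\sum_E(p,v_\partial)_{\partial E}=(\overline p,v_\partial)_{\partial_n\Omega}$.
With $\nabla p=-A\qq$, this gives the error equation
\begin{multline}\label{eq:erroreq}
a_h(\qq_I-\qq_h,\vv)-(\diver\vv,\Pi p-p_h)\\
=\sum_E\Big[\big(A(R\qq_I-\qq),R\vv\big)_E+\nu(E)\St(\qq_I,\vv)+C_E(\vv)\Big].
\end{multline}
By \eqref{eq:qI} and Proposition~\ref{pr:cons}, the modulus of the right-hand side
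is $\lesssim\eta\,(\tn{\vv}+h\|\diver\vv\|)$. The divergence-free choice
$\vv=\qq_I-\qq_h$ gives $\tn{\qq_I-\qq_h}\lesssim\eta$, and then
$\|\qq-R\qq_h\|\lesssim\eta$ by \eqref{eq:qI}. Taking in \eqref{eq:erroreq} the
field of Proposition~\ref{pr:infsup} for $u=\Pi p-p_h$ gives
$\|u\|^2\lesssim(1+H)\eta\|u\|$, and the pressure bound follows.

Finally, \eqref{eq:Lambda} gives
$\sum_E\Lambda_Eh_E^2\int_{B_E}|g|\le H^2\int_{\R^d}|g|$ for every $g$, whence
$\eta\lesssim Hh^k\NN$. In the case of Assumption~\ref{as:low}, first apply
H\"older's inequality to the sum, using $\sum_E\Lambda_Eh_E^2|B_E|\lesssim H^2$.
\end{proof}

\subsection{Convergence rates}

Let $\err$ be the sum of the four errors in Theorem~\ref{th:main}. In this
subsection Assumptions~\ref{as:geo}, \ref{as:sol} and~\ref{as:low} are in force.
The next condition limits how much boundary and how many elements can gather in one
place. It puts no lower bound on volumes, angles or edges.

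\begin{assumption}[Counting]\label{as:count}
$M_E\le N$ for all $E$. For each $r>0$, no point belongs to more than $N$ of the
balls $B_E$ with $r\le h_E<2r$.
\end{assumption}

Summing over dyadic values of $r$, we obtain
\begin{equation}\label{eq:count}
\sup_{\xx}\sum_{E:\ \xx\in B_E}h_E^a\lesssim h^a\qquad(a=1,2).
\end{equation}
Assumption~\ref{as:count} holds if the elements have a bounded number of edges and
$|E|\gtrsim h_E^d$, by comparison of volumes. It also holds, uniformly in the
position of the cuts, for \emph{cut meshes}. By this we mean the intersections of
the subdomains with the cells $K$ of a shape-regular quasi-uniform polytopal
background mesh. Each $K$ then produces a bounded number of elements, whose
boundaries lie in $\partial K\cup\bigcup_i\Gamma_i$.

\begin{cor}[Arbitrary shapes]\label{co:all}
Let $\Omega_h$ be any mesh satisfying Assumption~\ref{as:count}. Let $\Std$ be any
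set, possibly empty, of elements that satisfy Assumption~\ref{as:std} and
$|E|\ge\rho h_E^d$. Then
\[
\err\lesssim h^{k+1}\NN\quad\text{if }j=1,\qquad\qquad
\err\lesssim h^{k+1/2}\NN\quad\text{if }j=0.
\]
\end{cor}

\begin{proof}
We have $\Lambda_E\lesssim h_E^{j-1}$ for all $E$, so $H^2\lesssim h^{j+1}$ by
\eqref{eq:count}.
\end{proof}

\begin{remark}
For smooth data in the plane, a global count is enough. Let $d=2$, $j=1$ and
$\Std=\emptyset$, and let the derivatives in Assumption~\ref{as:sol} be bounded. If
$M_E\le N$, then $H^2\lesssim\sum_Eh_E^2$ and $\eta^2\lesssim h^{2k+2}\sum_Eh_E^2$.
So $\err=O(h^{k+1})$ on \emph{every} mesh with $O(h^{-2})$ elements, each having a
bounded number of edges.
\end{remark}

\begin{cor}[Original spaces]\label{co:cut}
Let $j=0$, let Assumptions~\ref{as:std} and~\ref{as:count} hold, and let
$|E|\ge\rho h_E^{d+1}$ for all $E\in\Std$. Suppose that
\[
\sum_{E\in\mathcal B}h_E^{d-1}\le N,\qquad\text{where }
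\mathcal B\defeq\Tmp\cup\{E\in\Std:|E|<\rho h_E^d\}.
\]
If $\qq$ is piecewise $W^{k+1}_\infty$ and $p$ is piecewise $W^{k+2}_\infty$, and
$\NN_\infty$ is the sum of these norms, then $\err\lesssim h^{k+1}(\NN+\NN_\infty)$.
This applies to every cut mesh when $\Tmp$ consists of the pieces of the cut cells.
\end{cor}

\begin{proof}
We have $\Lambda_E\lesssim h_E^{-1}$ on $\mathcal B$ and $\Lambda_E\lesssim1$
elsewhere. By \eqref{eq:count}, $H\lesssim1$ and
\[
\eta^2\lesssim h^{2k+2}\NN^2+\NN_\infty^2\sum_{E\in\mathcal B}h_E^{2k+1+d}
\lesssim h^{2k+2}(\NN+\NN_\infty)^2 .
\]
On a cut mesh, the patches $\Gamma_i$ meet $O(h^{1-d})$ background cells.
\end{proof}

\begin{cor}[Original method]\label{co:orig}
Let $d=2$ and $\Tmp=\emptyset$.
\begin{itemize}
\item[(a)] If each element has at most $N$ edges and $|E|\ge\rho h_E^2$, then
$\err\lesssim h^{k+1}\NN$.
\item[(b)] If, in addition, each element is a curved polygon that is star-shaped
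with respect to a ball of radius $\rho h_E$, then the virtual field of
Remark~\ref{rm:iso} satisfies $\|\qq-\qq_h\|_{H(\diver,\Omega)}\lesssim h^{k+1}\NN$.
\item[(c)] Let $\Omega$ be a rectangle. Let the interfaces be given by a compact
embedded $C^2$ curve $\Gamma$, possibly disconnected, made of patches $\Gamma_i$ and
without endpoints in $\overline\Omega$. Assume that its curvature is non-zero
wherever its tangent is horizontal or vertical. Let the elements be the components
of $K\setminus\Gamma$, where $K$ runs through a uniform grid of squares on $\Omega$.
Then $\err\lesssim h^{k+1}(\NN+\NN_\infty)$ for all small $h$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Assumptions~\ref{as:std} and~\ref{as:count} hold and $\Lambda_E\lesssim1$, so
$H\lesssim h$.

(b) We adapt the argument of \cite[Proposition~4.4]{source}. On $E$ let
$\zz\defeq\qq_h-\qq_\pi$, so that $\rot\zz\in\Pk_{k-1}$. Take the orthogonal
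decomposition $\zz=\nabla\phi+\ROT\psi$ with $\int_E\phi=0$ and $\psi\in H^1_0(E)$.
Integration by parts, with the trace and Poincar\'e inequalities on $E$, gives
\[
\|\nabla\phi\|_E\lesssim h_E^{1/2}\|\zz\cdot\nn\|_{\partial E}+h_E\|\diver\zz\|_E.
\]
By scaling, there is $\ta\in[\Pk_k]^2$ with $\rot\ta=\rot\zz$ and
$\|\ta\|_E\lesssim h_E\|\rot\zz\|_E$. The inverse estimate for fields with
polynomial rotation \cite[Lemma~4.2]{source}, which uses only star-shapedness,
gives $h_E\|\rot\zz\|_E\lesssim\|\ROT\psi\|_E$. Since
\[
\|\ROT\psi\|_E^2=(\zz,\ROT\psi)_E=(\ta,\ROT\psi)_E=(\ta,\Pi\zz-\nabla\phi)_E,
\]
we obtain
$\|\zz\|_E\lesssim\|\Pi\zz\|_E+h_E^{1/2}\|\zz\cdot\nn\|_{\partial E}+h_E\|\diver\zz\|_E$.
With $g_\partial$ and $g$ as in \eqref{eq:g} for $\ww=\qq$, we have
$\Pi\zz=R\qq_h-\qq_\pi$, $\zz\cdot\nn=(q_h-q_I)_\partial+g_\partial$ and
$\diver\zz=g$. Now use \eqref{eq:flux}, \eqref{eq:g} and part (a).

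(c) We check the hypotheses of Corollary~\ref{co:cut}. Let $K=(0,h_0)^2$ be a cut
square. By compactness there is $c>0$ with the following property for small $h_0$.
Up to a symmetry of $K$, the set $\Gamma\cap K$ is the part in $K$ of the graph of
a function $g$ on $[0,h_0]$ with $|g'|\le2$ and $|g''|\lesssim1$, and either
$|g'|\ge c$ throughout or $|g''|\ge c$ throughout. So $g$ takes each value at most
twice, and the numbers of pieces and edges are bounded. Up to a reflection, a piece
has the form
\[
E=\{(x,y):x\in J,\ 0<y<\min(g(x),h_0)\},
\]
where $J$ is a component of $\{g>0\}\cap(0,h_0)$. Let $\ell\defeq|J|$,
$G\defeq\sup_Jg$ and $Y\defeq\min(G,h_0)$.

If $|g'|\ge c$, then $G\ge c\ell$. If $|g''|\ge c$, the second difference of $g$ at
the endpoints and the midpoint of $J$ gives $G\ge c\ell^2/8$, and the mean value
theorem gives $|g'|\lesssim G/\ell+\ell$ on $J$. In both cases $G\gtrsim\ell^2$ and
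$|g'|\lesssim G/\ell$ on $J$. Hence $g\ge G/2$ on a subinterval of length
$\gtrsim\ell$, and $|E|\gtrsim\ell Y\ge|\conv E|$.

Either $\ell=h_0$ or $g$ vanishes at an endpoint of $J$, so $Y\le2\ell$ and
$h_E\lesssim\ell$. Also $Y\gtrsim\ell^2$, so $|E|\gtrsim h_E^3$. Finally, there are
$O(1/h)$ cut squares.
\end{proof}

\begin{remark}
The mesh assumptions of \cite{source} imply those of (a) and (b), and they exclude
small edges. Part (b) thus gives the rate of \cite[Proposition~4.5]{source}, in the
same error norms, with no lower bound on the edges. Our bounds contain full norms
of the solution on the subdomains, where \cite{source} writes broken seminorms.
Lower-order terms cannot be omitted, since on a curved element even a constant
velocity need not be in the discrete space. The circle and the sinusoids of
\cite[Sections~5.2 and~5.3]{source} satisfy the hypothesis of (c).
\end{remark}

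\section{Counterexamples}\label{sec:counter}

In this section $d=2$, $A=I$, $f=0$, $j=0$ and $\partial_n\Omega=\partial\Omega$.

\subsection{The original method on a cut grid}

Let $\Omega=(0,1)\times(-1,1)$ and $p=-\exp(x)\sin y$. Parametrize the interface
$\Gamma=[0,1]\times\{0\}$ by $\gamma(t)=(\log t,0)$, which is admissible both here
and in \cite{source}. Take the grid of squares of side $h_0=1/n$, move the grid
line $y=0$ to $y=\varepsilon\in(0,h_0/2)$, and cut the resulting grid along
$\Gamma$. With tempered slivers, Corollary~\ref{co:cut} gives order $k+1$ uniformly
in $\varepsilon$.

\begin{prop}\label{pr:loss}
Let $k\ge1$ and $\Tmp=\emptyset$. For each $n$ and all sufficiently small
$\varepsilon$, both $\|\qq-\qq_h\|$ and $\tn{\qq_I-\qq_h}$ are $\gtrsim h^{k+1/2}$.
\end{prop}

\begin{proof}
By \eqref{eq:flux}, $\|v_\partial\|_{L^1(e)}\lesssim|e|\,|E|^{-1/2}\tn{\vv}_E$ for
$e\in\EdE$. The factor $|e|\,|E|^{-1/2}$ is bounded for the edges on
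$\partial\Omega$, and it equals $(\varepsilon/h_0)^{1/2}$ for the short edges of a
sliver. Testing Problem~\ref{pb:vem} with $\qq_h$ therefore gives
$\tn{\qq_h}\le C_n$, independently of $\varepsilon$.

Let $e\subset\Gamma$ be the lower edge of a sliver, and let $u\in\Pkt_k(e)$ be the
upward flux of $\qq_h$ on $e$. Let $L(x)$ be the Legendre polynomial of degree $k+1$
on $e$, equal to $1$ at the right endpoint. Use \eqref{eq:green} on the sliver with
$\phi=L$. The upper edge carries polynomials of degree $k$ in $x$ and contributes
nothing. The volume term and the two short edges contribute $O(\varepsilon^{1/2})$
for fixed $n$. Hence $\int_euL\to0$ as $\varepsilon\to0$.

The exact flux on $e$ is $\exp(x)\in\Pkt_k(e)$. Put $z\defeq\exp(x)-u$. By
Rodrigues' formula, for smooth $g$ the integral $\int_egL$ is $c_kh_0^{k+2}$ times a
weighted mean of $g^{(k+1)}$, with $c_k>0$. For small $\varepsilon$ it follows that
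$\max_e|z^{(k+1)}|\ge1/2$. On the other hand $z=P(\exp x)$ with $P\in\Pk_k$. The
chain rule and the inverse inequality for $P$ give
$\max_e|z^{(k+1)}|\lesssim h^{-k-1/2}\|z\|_e$. Thus $\|z\|_e^2\gtrsim h^{2k+1}$.

Let $K$ be the square below $e$. By \eqref{eq:flux},
$\tn{\qq_I-\qq_h}_K^2\gtrsim h\|z\|_e^2$. Let $\beta$ be the quadratic bubble of $e$
with maximum $1$, and let $\psi\defeq z(x)\beta(x)(1+y/h_0)$. Since $\qq-\qq_h$ is
divergence-free,
\[
\|z\|_e^2\lesssim\int_ez^2\beta=(\qq-\qq_h,\nabla\psi)_K\lesssim h^{-1/2}\|z\|_e\|\qq-\qq_h\|_K .
\]
Both squared errors on $K$ are therefore $\gtrsim h^{2k+2}$. Summing over the $n$
squares completes the proof.
\end{proof}

\subsection{The additional edge unknown is necessary}

We now show that, for $k=0$, a better choice of the forms on the bad elements
cannot give the first estimate of Corollary~\ref{co:all} with $j=0$.

Let $Q\defeq(-1,1)^2$ and $\Sigma\defeq[-\frac12,\frac12]\times\{0\}$. For even
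$n\ge4$ let $z_i\defeq(-\frac12+\frac in,0)$, $0\le i\le n$. Divide the upper and
lower halves $Q^\pm$ of $Q$ into uniformly shape-regular triangles of size
$\simeq1/n$, with equally spaced nodes on $\partial Q$ and matching on
$\{y=0\}\setminus\Sigma$. We require the nodes of $Q^+$ on $\Sigma$ to be the $z_i$
with $i$ even, and those of $Q^-$ to be $z_0$, $z_n$ and the $z_i$ with $i$ odd.

For an integer $m\gg n$, move the odd nodes down by $1/m$. Fill the gap with the
flat triangles $T_i\defeq z_{i-1}z_iz_{i+1}$, $0<i<n$, called \emph{caps}. Tile
$\Omega=(-1,1)^2$ by $m^2$ copies of this triangulation, scaled by $1/m$. All edges
have length $\simeq h\simeq1/(mn)$, and Assumption~\ref{as:count} holds with an
absolute constant. Let $\Omega^{\rm reg}$ be the union of the triangles that are not
caps.

\begin{prop}\label{pr:nogo}
Let $k=0$. Use the standard form on the triangles of $\Omega^{\rm reg}$. On each cap
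use any symmetric positive definite form, which may depend on the whole mesh. Let
$\qq_h^1,\qq_h^2,\qq_h^3$ be the discrete velocities for the exact velocities
$\qq^l=\ROT\psi^l$, where $\psi^1=x$, $\psi^2=y$, $\psi^3=x^2-y^2$. There is an
absolute constant $c>0$ such that, for every $n$,
\[
\liminf_{m\to\infty}\ h^{-1}\Big(\sum_{l=1}^3\|\qq^l-\qq_h^l\|_{\Omega^{\rm reg}}^2\Big)^{1/2}\ge c\,n .
\]
In particular, no $O(h)$ bound holds uniformly under Assumption~\ref{as:count}.
\end{prop}

\begin{proof}
Each $\psi^l$ is harmonic, so $\qq^l$ is a Darcy velocity. On triangles the space is
the lowest-order Raviart--Thomas space. Hence $\qq_h^l=\ROT\psi_h^l$ with $\psi_h^l$
continuous and piecewise linear. On such fields the standard form is the $L^2$
product. Fix $n$, and suppose that the quantity under the $\liminf$ is at most $K$
along a sequence $m\to\infty$.

\emph{Step 1: rescaling.} On some tile, with centre $(x_0,y_0)$, the sum of the
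three squared errors is at most $K^2h^2/m^2$. Pull back from this tile to $Q$ the
functions
\[
m\psi_h^1,\qquad m\psi_h^2,\qquad m^2(\psi_h^3-2x_0\psi_h^1+2y_0\psi_h^2),
\]
and call them $X_m$, $Y_m$, $Z_m$. In the $H^1$ seminorm over the regular triangles
of $Q$,
\[
|X_m-x|_1+|Y_m-y|_1\le2Kh\to0,\qquad|Z_m-(x^2-y^2)|_1\le3Kmh\lesssim K/n .
\]
Identify piecewise linear functions with their nodal values, which lie in a space
independent of $m$. Let $d_m$ be the Dirichlet form over the regular triangles. It
converges to the form $d_\infty$ of the triangulation of the connected set
$Q\setminus\Sigma$, whose kernel consists of the constants. After adding constants
and passing to a subsequence, $X_m\to x$, $Y_m\to y$ and $Z_m\to Z$, where
\begin{equation}\label{eq:Z}
|Z-(x^2-y^2)|_{1,Q^+}\lesssim K/n .
\end{equation}

\emph{Step 2: the energy of the caps.} Test Problem~\ref{pb:vem} with fields
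$\ROT\chi$ supported in the tile. For $U\in\{X_m,Y_m,Z_m\}$ we get
\begin{equation}\label{eq:caps}
d_m(U,\chi)+\sum_{i=1}^{n-1}c_i^m(U,\chi)=0\qquad\text{whenever }\chi|_{\partial Q}=0 .
\end{equation}
Here $c_i^m$ is a symmetric positive semidefinite form in the three nodal values of
$T_i$, and it vanishes on constants. Take $\chi$ equal to $U$ at $z_0,\dots,z_n$ and
zero at the other nodes. This shows that $c_i^m(X_m,X_m)$ and $c_i^m(Z_m,Z_m)$ are
bounded. It also shows that $c_i^m(Y_m,Y_m)\to0$, because $y=0$ on $\Sigma$. By the
Cauchy--Schwarz inequality, the functionals $F_i^m\defeq c_i^m(Y_m,\cdot)$ satisfy
\begin{equation}\label{eq:F}
F_i^m(X_m)\to0,\qquad F_i^m(Z_m)\to0 .
\end{equation}

\emph{Step 3: the limit of $F_i^m$.} With $\chi_i\defeq\chi(z_i)$, let
\[
\alpha_i(\chi)\defeq\chi_{i+1}-\chi_{i-1},\qquad
\beta_i(\chi)\defeq\chi_{i-1}-2\chi_i+\chi_{i+1},\qquad
\beta_i^m\defeq\beta_i-\frac{\beta_i(X_m)}{\alpha_i(X_m)}\,\alpha_i .
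\]
Then $\beta_i^m(X_m)=0$ and $\beta_i^m\to\beta_i$. Since $F_i^m$ vanishes on
constants, we can write $F_i^m=a_i^m\alpha_i+b_i^m\beta_i^m$. As
$\alpha_i(X_m)\to2/n$, the first limit in \eqref{eq:F} gives $a_i^m\to0$. Let
$\chi^\pm$ be the traces of $\chi$ on $\Sigma$ from $Q^\pm$. By \eqref{eq:caps},
\[
\sum_ib_i^m\beta_i^m(\chi)\ \longrightarrow\ -d_\infty(y,\chi)
=\int_\Sigma(\chi^+-\chi^-)=\frac1{2n}\sum_i(-1)^{i+1}\beta_i(\chi).
\]
The last equality holds because $\chi^+-\chi^-$ is piecewise linear, vanishes at
$z_0$ and $z_n$, and equals $(-1)^{i+1}\beta_i(\chi)/2$ at $z_i$. The $\beta_i$ are
linearly independent, so $b_i^m\to(-1)^{i+1}/(2n)\neq0$.

\emph{Step 4: conclusion.} The second limit in \eqref{eq:F} now gives
$\beta_i(Z)=0$ for all $i$. So the trace of $Z$ on $\Sigma$ is affine. The distance
in $L^2(\Sigma)$ from $x^2$ to the affine functions is a positive absolute constant.
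By the trace and Poincar\'e inequalities on $Q^+$ and by \eqref{eq:Z}, this distance
is $\lesssim K/n$. Hence $K\gtrsim n$.
\end{proof}

\section{Conclusions}\label{sec:concl}

With a regularized projection and one more edge degree on the bad elements, the
curved MVEM converges with the optimal order under a counting condition alone. The
original spaces suffice for smooth solutions on cut meshes. The original method
suffices in the presence of small edges and on the cut grids on which it was first
tested.

Some questions remain. Proposition~\ref{pr:nogo} is proved only for $k=0$.
Proposition~\ref{pr:loss} uses a non-affine parametrization, and we do not know
whether the original method is optimal on all cut meshes when the curves are
parametrized by arc length. On elements that are not star-shaped, our estimates
concern the computable field $R\qq_h$ and the discrete norm, not a virtual field.
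Tempered elements satisfy the patch test only up to the discretization error.
Finally, we have assumed exact integration and have not studied conditioning.

\end{document}
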